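\documentclass[reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.78,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathop{{}\mathbb E}}
\def\OO{\mathcal O}
\def\mN{\mathcal N}
\def\mU{\mathcal U}
\def\cL{\mathscr L}
\def\cF{\mathscr F}
\def\cP{\mathscr P}
\def\cE{\mathscr E}
\def\eps{\varepsilon}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bh{\mathbf h}
\def\ba{\mathbf a}
\def\bk{\mathbf k}
\def\bl{\mathbf l}
\def\bW{\mathbf W}
\def\hb{\widehat\beta}
\def\tP{\tilde P}
\def\wto{\rightharpoonup}
\renewcommand{\d}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[Stochastic convective Cahn--Hilliard equation]
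{Critical velocities, singular potentials and existence of optimal controls for a stochastic convective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K25, 35R60, 60H15, 49J55, 93E20}
\keywords{Stochastic Cahn--Hilliard equation; convection; well-posedness; optimal velocity control; Tsirelson's example.}

\begin{abstract}
The Cahn--Hilliard equation with multiplicative noise and a random solenoidal velocity is studied in dimension $d=2,3$. Well-posedness is proved for velocities with paths in the scaling-critical spaces $L^p_tL^q_x$, $4/p+d/q=3$, $q\geq2$, without moment conditions. The admissible potentials include singular ones of power type, and the noise need not vanish at the singularities. For the associated tracking problem, only relaxed optimal controls were known to exist. We show that an optimal control exists on the given stochastic basis for a dense $G_\delta$ set of running targets, and we give an example with smooth noise in which none exists. First-order necessary conditions are then obtained for the same class of potentials, with neither polynomial growth nor a separation property.
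\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the system
\begin{align}
\label{eq1}
\d\varphi-\Delta\mu\,\d t+\bu\cdot\nabla\varphi\,\d t=B(\varphi)\,\d W\qquad&\text{in }Q:=(0,T)\times\OO,\\
\mu=-\Delta\varphi+\Psi'(\varphi)\qquad&\text{in }Q,\\
\mathbf n\cdot\nabla\varphi=\mathbf n\cdot\nabla\mu=0\qquad&\text{on }(0,T)\times\partial\OO,\\
\label{eq4}
\varphi(0)=\varphi_0\qquad&\text{in }\OO,
\end{align}
on a smooth bounded domain $\OO\subset\R^d$, $d=2,3$, with outer normal $\mathbf n$. It describes a binary mixture that separates while it is being stirred. Here $\varphi$ is the concentration difference, $\mu$ the chemical potential and $\Psi$ a double-well potential. The cylindrical Wiener process $W$ accounts for thermal fluctuations. The random incompressible velocity $\bu$ is the control, and the cost to be minimised is
\begin{equation}\label{cost}
J(\varphi,\bu):=\frac{\alpha_1}2\E\int_Q|\varphi-\varphi_Q|^2+\frac{\alpha_2}2\E\int_\OO|\varphi(T)-\varphi_T|^2+\frac{\alpha_3}2\E\int_Q|\bu|^2 .
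\end{equation}

The model goes back to Cahn \& Hilliard \cite{CH} and Cook \cite{Cook}. Without convection, the stochastic equation was solved in \cite{DPD} for polynomial potentials and in \cite{S18} for general potentials defined on all of $\R$. Initial data in critical spaces have recently been treated in \cite{BCGKW} for the quartic potential. Singular potentials have been handled in one dimension through reflection measures \cite{Gou,DG}, and in higher dimensions with a noise that degenerates at the pure phases \cite{S21}. For the deterministic convective equation we refer to \cite{CGS,AGG}. Distributed control of the stochastic equation is studied in \cite{S19}. With a singular potential, optimality conditions are usually derived from a strict separation property, which for the non-viscous logarithmic model confines the analysis of \cite{CGRS} to two dimensions.

The problem \eqref{eq1}--\eqref{cost} was introduced by Scarpa \cite{S}, whose results are, to our knowledge, still the best available. He proves well-posedness for $\bu\in L^\infty(\Omega;L^{p_0}(0,T;L^3(\OO)))$ with $p_0>2$, and for potentials on $\R$ of at most exponential growth. He obtains \emph{relaxed} optimal controls, which live on a new probability space, and also optimal controls within the class of deterministic velocities. Finally, he derives necessary conditions for optimal controls on the original space, assuming quartic growth of $\Psi$, $p_0\geq6$, and additional moments of the targets. Whether the controls to which these conditions apply exist is left open. We improve each of the three parts.

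First, the operator $\partial_t+\Delta^2+\bu\cdot\nabla$ is preserved by the scaling $\bu\mapsto\eps^3\bu(\eps^4t,\eps x)$, which leaves the $L^p_tL^q_x$ norm unchanged when $4/p+d/q=3$. We prove well-posedness in these critical spaces for all $q\in[2,\infty]$, asking only that the norm be almost surely finite. This covers $L^2(Q)$ if $d=2$, and $L^2_tL^3_x$ and $L^{8/3}_tL^2_x$ if $d=3$. The main tool is an interpolation inequality in which the chemical potential takes the place of $-\Delta\varphi$, with a constant independent of the potential. Besides the potentials of \cite{S}, we allow $e^{r^2}$ and $(1-r^2)^{-k}$ for every $k>0$. No reflection term appears, even for additive noise.

Secondly, we show that the natural existence statement, namely that every target admits an optimal control on the given basis, is false in general but true generically. The positive part rests on the nearest-point method of Edelstein, Baranger and Bidaut \cite{Ede,Bar,Bid}, in Asplund's convex form \cite{Asp}. A perturbation theorem of this family was applied to the control variable of a stochastic fluid model in \cite{TC}. Here we perturb the target, and show that convergence of the states is enough to identify the limit. The negative part adapts Tsirelson's example \cite{Tsi}. Control problems without strong optimal controls have been built from that example before, see \cite[\S5.1]{WZ}. In our case it has to be realised inside \eqref{eq1}--\eqref{cost}, with a smooth autonomous noise and a quadratic cost.

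Thirdly, we derive the first-order conditions for all the above potentials, for critical velocities, and for square-integrable targets. We solve the adjoint system modulo spatial constants. Then $\Psi''(\varphi)$ enters its energy estimate only through a term of good sign, and the auxiliary duality estimate of \cite{S} is not needed. Where the adjoint state is not known to be unique, a minimax argument selects one that serves for all variations at once.

Some questions remain open. Our counterexample has $\alpha_3=0$ and $d=3$, and we do not know whether exceptional targets exist when $\alpha_3>0$. The logarithmic potential is not covered. We make no claim about supercritical velocities.

The paper is organised as follows. Section~\ref{sec:main} states the assumptions and the results. Section~\ref{sec:WP} treats the state system and Section~\ref{sec:ex} the existence of optimal controls. The adjoint system is studied in Section~\ref{sec:ad}, and the optimality conditions are proved in Section~\ref{sec:nec}.

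\section{Setting and assumptions}\label{sec:main}
The basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ satisfies the usual conditions, and $W$ is cylindrical on a separable Hilbert space $K$ with orthonormal basis $(e_j)_{j\ge1}$. The subscript $\cP$ indicates progressive measurability, and $\cL^2$ denotes Hilbert--Schmidt operators. We set
\[
H:=L^2(\OO),\quad V_1:=H^1(\OO),\quad V_2:=\{y\in H^2(\OO):\mathbf n\cdot\nabla y=0\text{ on }\partial\OO\},\quad V_3:=V_2\cap H^3(\OO).
\]
The mean of $y$ is $y_\OO$, and $V_{k,0}$ is the subspace of $V_k$ of functions with zero mean. We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, $H^d$, and the corresponding Hilbert--Schmidt spaces, and $\norm\cdot_r$ for the norm of $L^r(\OO)$.

Let $\mN$ be the inverse of the Neumann operator $-\Delta$ on functions with zero mean. On these, $\norm y_*:=\norm{\nabla\mN y}$ is equivalent to the norm of $V_1^*$, and
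\begin{equation}\label{interp}
\norm y^2\le\norm y_*\norm{\nabla y}\qquad\forall\,y\in V_{1,0}.
\end{equation}
Let $(w_k)_{k\ge0}$ be an orthonormal basis of Neumann eigenfunctions, with eigenvalues $0=\ell_0<\ell_1\le\ell_2\le\dots$, and let $\Pi_n$ be the projection onto the span of $w_0,\dots,w_n$. It commutes with $\Delta$ and $\mN$, and converges strongly to the identity in $V_1^*$, $H$, $V_1$, $V_2$ and $V_3$.

We fix exponents
\[
q\in[2,\infty],\qquad \frac4p+\frac dq=3,
\]
and put $\norm\bu_{p,q}:=(\int_0^T\norm{\bu}_q^p\,\d t)^{1/p}$. Let $U$ be the space of fields in $H^d$ orthogonal to $\nabla V_1$. We denote by $\mU$ the set of progressively measurable $U$-valued processes with $\norm\bu_{p,q}<\infty$ almost surely, and by $\mU_L$ the subset where $\norm\bu_{p,q}\le L$ almost surely. Constants $c$ may depend on the data, on $L$ and on the order of a moment, but not on individual controls or approximation parameters.

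We make the following assumptions.
\begin{description}
\item[A1] $I\ni0$ is an open interval, $\Psi\in C^2(I)$, $\Psi'(0)=0$, $\Psi''\ge1-C_\Psi$ for some $C_\Psi>0$, and $|\Psi'|\to\infty$ at every finite endpoint of $I$. We set $\beta(r):=\Psi'(r)+C_\Psi r$ and $\hb(r):=\int_0^r\beta$. Thus $\beta:I\to\R$ is a bijection with $\beta'\ge1$.
\item[A2] $\varphi_0\in V_1$, $\varphi_0\in I$ almost everywhere, and $\Psi(\varphi_0)\in L^1(\OO)$.
\item[A3] $B:H\to\cL^2(K,H)$ is $C_B$-Lipschitz, $\norm{B(y)}_{\cL^2(K,V_1)}\le C_B(1+\norm y_{V_1})$ for $y\in V_1$, and the means $(B(y)e_j)_\OO$ do not depend on $y$.
\item[A4] One of the following holds, with a constant $C$ independent of $y\in H$.
\begin{itemize}
\item[(R)] $I=\R$ and, for some $\gamma\in[1,2]$,
\[
|\Psi'|+|\Psi''|^\gamma\le C(1+\Psi),\qquad \textstyle\sum_j\norm{B(y)e_j}^2_{2\gamma/(\gamma-1)}\le C.
\]
\item[(S)] $(B(y)e_j)_\OO=0$ for all $j$ and, for some $\kappa\in[1,2)$,
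\[
\beta'\le C(1+|\beta|^\kappa),\qquad \textstyle\sum_j\norm{B(y)e_j}^2_{4/(2-\kappa)}\le C.
\]
\end{itemize}
\end{description}
In case (R) these are the assumptions of \cite[Thm.~2.1]{S}, and they imply
\begin{equation}\label{growthR}
|\beta|+(\beta')^\gamma\le c(1+\hb).
\end{equation}
Case (S) is additional. It contains $\Psi(r)=e^{r^2}-\theta r^2$, and also $\Psi(r)=(1-r^2)^{-k}-\theta r^2$ on $(-1,1)$ for all $k>0$, with $\kappa=\frac{k+2}{k+1}$. The noise may be, for instance, $B(y)e_j=h_j(y)-(h_j(y))_\OO$ with $\sum_j\norm{h_j}^2_{W^{1,\infty}(\R)}<\infty$, or a smooth additive noise with zero mean. In both cases $B$ is bounded in $\cL^2(K,H)$.

A \emph{solution} of \eqref{eq1}--\eqref{eq4} is a progressively measurable pair $(\varphi,\mu)$ such that, almost surely, $\varphi\in I$ almost everywhere in $Q$,
\[
\varphi\in C^0([0,T];H)\cap L^\infty(0,T;V_1)\cap L^2(0,T;V_2),\qquad\mu=-\Delta\varphi+\Psi'(\varphi)\in L^2(0,T;V_1),
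\]
and, for all $t\in[0,T]$ and $\zeta\in V_2$,
\begin{equation}\label{weak}
(\varphi(t),\zeta)+\int_0^t(\nabla\mu-\varphi\bu,\nabla\zeta)\,\d s=(\varphi_0,\zeta)+\int_0^t(\zeta,B(\varphi)\,\d W).
\end{equation}

\begin{thm}\label{thm1}
Assume {\bf A1--A4}. For every $\bu\in\mU$ there is a unique solution $(\varphi,\mu)$. For all $L>0$ and $m\in[2,\infty)$ there is $c>0$ such that, for $\bu\in\mU_L$,
\begin{equation}\label{bound}
\norm\varphi_{L^m(\Omega;L^\infty(0,T;V_1)\cap L^4(0,T;V_2))}+\norm\mu_{L^m(\Omega;L^2(0,T;V_1))}+\norm{\hb(\varphi)}_{L^m(\Omega;L^\infty(0,T;L^1(\OO)))}\le c,
\end{equation}
and the solutions associated with $\bu_1,\bu_2\in\mU_L$ satisfy
\begin{equation}\label{cont}
\norm{\varphi_1-\varphi_2}_{L^m(\Omega;C^0([0,T];V_1^*)\cap L^2(0,T;V_1))}\le c\,\big(\E\norm{\bu_1-\bu_2}_{p,q}^{2m}\big)^{1/(2m)}.
\end{equation}
\end{thm}

For $q=3$ we have $p=2$ if $d=3$ and $p=12/7$ if $d=2$, so every velocity considered in \cite{S} lies in some $\mU_L$. We write $S(\bu):=\varphi$.

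We turn to the control problem. Let $\mathcal H:=L^2_\cP(\Omega;L^2(0,T;H))$. The admissible set $\mU_{ad}\subset\mU$ is any nonempty closed convex subset of $\mathcal H^d$ such that, for some $L>0$,
\[
\norm\bu_{p,q}+\norm\bu_{L^2(Q)}\le L\quad\P\text{-a.s.},\qquad\forall\,\bu\in\mU_{ad}.
\]
The balls of $L^\infty_\cP(\Omega;L^{p_0}(0,T;U\cap L^3(\OO)^d))$ used in \cite{S} are of this type. Given $\alpha_i\ge0$, $\varphi_Q\in\mathcal H$ and $\varphi_T\in L^2(\Omega,\cF_T;H)$, the problem reads:
\begin{description}
\item[(CP)] minimise $\widetilde J(\bu):=J(S(\bu),\bu)$ over $\mU_{ad}$.
\end{description}
An \emph{optimal control} always means a minimiser in $\mU_{ad}$, on the given stochastic basis.

\begin{thm}\label{thm2}
Assume {\bf A1--A4} and $\alpha_1>0$, and fix $\varphi_T$. There is a dense $G_\delta$ subset of $\mathcal H$ such that, for every $\varphi_Q$ in it, {\bf(CP)} has an optimal control, and all optimal controls have the same state. If also $\alpha_3>0$, the optimal control is unique, and every minimising sequence converges to it strongly in $\mathcal H^d$.
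\end{thm}

The remaining results involve one further assumption.
\begin{description}
\item[C] $(\cF_t)$ is the augmented filtration of $W$, the map $B:V_1\to\cL^2(K,H)$ is of class $C^1$, and $\alpha_2\varphi_T\in L^2(\Omega;V_1)$.
\end{description}
The first requirement provides the martingale representation on which the backward equation, here as in \cite{S}, relies. By {\bf A3} we have $\norm{DB(y)\zeta}\le C_B\norm\zeta$.

\begin{thm}\label{thm3}
Let $\OO$ be the unit ball of $\R^3$, let $\dim K\ge4$, and let $(\cF_t)$ be the augmented filtration of $W$. Suppose that $\alpha_3=0<\alpha_1+\alpha_2$ and that, for some $\eps_1>0$, $\mU_{ad}$ contains all $\bu\in\mU$ with $|\bu|\le\eps_1$ pointwise. Then there exist a double-well potential $\Psi\in C^3(\R)$ of quartic growth, a smooth $\varphi_0$, a smooth $B$ of finite rank, and $V_1$-valued targets with moments of all orders, such that {\bf A1--A3}, {\rm(R)} with $\gamma=2$, and {\bf C} hold, and {\bf(CP)} has no optimal control.
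\end{thm}

These data satisfy all the structural hypotheses of \cite{S}. Hence the word ``relaxed'' cannot be removed from \cite[Thm.~2.4]{S}, and Theorem~\ref{thm2} does not extend to all targets.

For the adjoint system, let $\mathcal Y:=L^2_\cP(\Omega\times(0,T);V_{3,0}\times\cL^2(K,V_{1,0}))$. Given $(P,Z)\in\mathcal Y$ and a function $a\ge0$ on $\Omega\times Q$, we set $\tP:=-\Delta P$ and
\[
\cE_a(P,Z):=\E\Big[\operatorname*{ess\,sup}_{(0,T)}\norm{\nabla P}^2+\int_0^T\big(\norm{\nabla\tP}^2+\norm{\nabla Z}^2\big)\d t+\int_Qa|\tP|^2\Big].
\]
\begin{defin}\label{def:ad}
Let $\bu\in\mU_{ad}$ and $\varphi=S(\bu)$. An adjoint state is a pair $(P,Z)\in\mathcal Y$ such that $\cE_{\beta'(\varphi)}(P,Z)<\infty$ and, for every $\zeta\in V_{2,0}$, almost everywhere in $\Omega\times(0,T)$,
\begin{align}
\nonumber
&(P(t),\zeta)+\int_t^T\!\!\int_\OO\big(\nabla\tP\cdot\nabla\zeta+\Psi''(\varphi)\tP\zeta-\zeta\,\bu\cdot\nabla P\big)+\int_t^T(\zeta,Z\,\d W)\\
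\label{adj}
&\qquad=\alpha_2(\varphi(T)-\varphi_T,\zeta)+\int_t^T\big[\alpha_1(\varphi-\varphi_Q,\zeta)+(Z,DB(\varphi)\zeta)\big]\d s.
\end{align}
\end{defin}
By {\bf A4} and \eqref{bound}, $\beta'(\varphi)\in L^1(\Omega\times Q)$, so that $\Psi''(\varphi)\tP$ is integrable. Equation \eqref{adj} is the adjoint system of \cite{S} modulo constants, which play no role in the optimality condition.

\begin{thm}\label{thm4}
Assume {\bf A1--A4} and {\bf C}. Every $\bu\in\mU_{ad}$ has an adjoint state. If
\begin{equation}\label{uniqcond}
\Psi''(\varphi)\in L^\infty(0,T;L^{3/2}(\OO))\quad\P\text{-a.s.},
\end{equation}
then the adjoint state is unique and, for all $\bv\in\mU_{ad}$,
\begin{equation}\label{deriv}
\lim_{\delta\searrow0}\frac{\widetilde J(\bu+\delta(\bv-\bu))-\widetilde J(\bu)}\delta=\E\int_Q(\varphi\nabla P+\alpha_3\bu)\cdot(\bv-\bu).
\end{equation}
Condition \eqref{uniqcond} holds in case {\rm(R)} if $d=2$ or $\gamma\ge3/2$. It also holds whenever $|\Psi''(r)|\le C(1+r^4)$.
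\end{thm}

\begin{thm}\label{thm5}
Assume {\bf A1--A4} and {\bf C}. If $\bu$ is an optimal control and $\varphi=S(\bu)$, then there is an adjoint state $(P,Z)$ such that
\begin{equation}\label{NC}
\E\int_Q(\varphi\nabla P+\alpha_3\bu)\cdot(\bv-\bu)\ge0\qquad\forall\,\bv\in\mU_{ad}.
\end{equation}
\end{thm}

Thus the variational inequality of \cite[Thm.~2.8]{S} holds without the assumptions C1 and C4 of that paper, except for the $V_1$-regularity of the final target. By Theorem~\ref{thm2}, if $\alpha_1>0$ it has a solution for generic $\varphi_Q$.

\section{Well-posedness of the state system}\label{sec:WP}
In this section we prove Theorem~\ref{thm1}. We begin with a stochastic Gronwall lemma, obtained by the usual exponential weighting, and with the estimates of the convection term.

\begin{lem}\label{lem:G}
For every $m\ge1$ there is $\eps_m>0$ with the following property. Let $X\ge0$ be a continuous semimartingale with $X(0)$ deterministic. Let $D,k,R\ge0$ be progressive with integrable paths and $\int_0^Tk\le k_*$ for a constant $k_*$. Let $M$ be a continuous local martingale such that
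\[
\d X+D\,\d t\le(kX+R)\,\d t+\d M,\qquad\d\langle M\rangle\le(\eps_mXD+kX^2)\,\d t.
\]
Then $\norm{\sup X+\int_0^TD}_{L^m(\Omega)}\le c(m,k_*)\norm{X(0)+\int_0^TR}_{L^m(\Omega)}$.
\end{lem}
\begin{proof}
Write $\eps=\eps_m$, $\Lambda(t):=(1+1/\eps)\int_0^tk$ and $\tilde M:=\int_0^\cdot e^{-\Lambda}\d M$. For a stopping time $\tau$, the product rule gives
\[
\Xi:=\sup_{[0,\tau]}e^{-\Lambda}X+\int_0^\tau e^{-\Lambda}\Big(D+\frac{kX}\eps\Big)\le2\Big(X(0)+\int_0^TR+\sup_{[0,\tau]}|\tilde M|\Big).
\]
Moreover $\langle\tilde M\rangle_\tau\le\eps\,\Xi^2$. By the Burkholder--Davis--Gundy inequality, the $L^m$ norm of $\sup_{[0,\tau]}|\tilde M|$ is at most $C_m\sqrt\eps\,\norm\Xi_{L^m}$. Take $\eps=(4C_m)^{-2}$, absorb this term along a localising sequence for which $\Xi$ is bounded, and use $\Lambda\le(1+1/\eps)k_*$.
\end{proof}

\begin{lem}\label{lem:conv}
Let $\bv\in U\cap L^q(\OO)^d$ and $\sigma:=d/(2q)$. For $y\in H$, $\psi\in V_{1,0}$ and $\eps>0$,
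\begin{align}
\label{c1}
|(y\bv,\nabla\mN\psi)|&\le c\norm\bv_q\norm y\,\norm\psi_*^{1-\sigma}\norm{\nabla\psi}^\sigma,\\
\label{c2}
|(\psi\bv,\nabla\mN\psi)|&\le\eps\norm{\nabla\psi}^2+c_\eps\norm\bv_q^p\norm\psi_*^2.
\end{align}
If $y\in V_3$, $b\in C^1(\R)$ is nondecreasing and $\eta:=-\Delta y+b(y)$, then
\begin{equation}\label{c3}
\norm{\Delta y}^2\le\norm{\nabla y}\norm{\nabla\eta},\qquad|(y\bv,\nabla\eta)|\le c\norm\bv_q\norm{\nabla y}^{2/p}\norm{\nabla\eta}^{2-2/p},
\end{equation}
with $c$ independent of $b$.
\end{lem}
\begin{proof}
The Gagliardo--Nirenberg inequality (Agmon's if $q=2$) gives $\norm f_{2q/(q-2)}\le c\norm f^{1-\sigma}\norm f_{H^2}^\sigma$. With $f=\nabla\mN\psi$ and elliptic regularity, this yields \eqref{c1}. Since $3/2-\sigma=2/p$, \eqref{c2} follows from \eqref{c1}, \eqref{interp} and Young's inequality.

For \eqref{c3}, put $w:=-\Delta y$, and let $r\in[2,3]$ and $1/s=2/r-1/2$. Integrating by parts and using $\nabla w=\nabla\eta-b'(y)\nabla y$ with $b'\ge0$, we get
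\[
\norm w_r^r=(r-1)\int_\OO|w|^{r-2}\nabla y\cdot\nabla w\le(r-1)\int_\OO|w|^{r-2}|\nabla y||\nabla\eta|.
\]
Hence $\norm w_r^2\le(r-1)\norm{\nabla y}_s\norm{\nabla\eta}$, and $r=2$ gives the first claim.

Now choose $1/r=1/2-1/(3q)$, so that $1/q+1/r+1/s=1$, and set $\tau:=d/(3q)$. By the Gagliardo--Nirenberg inequality and $L^r$ elliptic regularity, $\norm{\nabla y}_s\le c\norm{\nabla y}^{1-\vartheta}\norm w_r^\vartheta$ with $\vartheta=2\tau/(1+\tau)$. Combining the two bounds gives
\[
\norm w_r\le c\norm{\nabla y}^{\frac{1-\tau}2}\norm{\nabla\eta}^{\frac{1+\tau}2},\qquad\norm{\nabla y}_s\le c\norm{\nabla y}^{1-\tau}\norm{\nabla\eta}^\tau.
\]
Since $\bv$ is orthogonal to gradients, $(y\bv,\nabla\eta)=-(\eta\bv,\nabla y)=-(w\bv,\nabla y)$. H\"older's inequality and the identity $3(1-\tau)/2=2/p$ conclude the proof.
\end{proof}

\subsection{Uniqueness}\label{ssec:uniq}
For $i=1,2$, let $\varphi_i$ solve the system with velocity $\bu_i\in\mU$ and with $\beta$ replaced by $\beta_i$, which is either $\beta$ or one of the regularisations below. By {\bf A3}, $\psi:=\varphi_1-\varphi_2$ has zero mean.

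We apply the finite-dimensional It\^o formula to $\norm{\Pi_n\psi}_*^2$ and let $n\to\infty$. Dominated convergence applies, because $\mu_i\in L^2(0,T;H)$ and the convective terms are bounded by $c\norm{\bu_i}\norm{\varphi_i}_{V_1}\norm\psi$. We obtain
\[
\d\norm\psi_*^2+2\norm{\nabla\psi}^2\d t=\big[2C_\Psi\norm\psi^2+2(\psi\bu_2,\nabla\mN\psi)+\norm{\nabla\mN(B(\varphi_1)-B(\varphi_2))}^2+2R_0\big]\d t+\d M,
\]
where $\d M=2(\mN\psi,(B(\varphi_1)-B(\varphi_2))\,\d W)$ and
\[
R_0:=(\varphi_1(\bu_1-\bu_2),\nabla\mN\psi)-(\beta_1(\varphi_1)-\beta_2(\varphi_2),\psi).
\]
By {\bf A3}, \eqref{interp} and \eqref{c2}, for every $\eps>0$,
\begin{equation}\label{stab}
\begin{aligned}
\d\norm\psi_*^2+\norm{\nabla\psi}^2\d t&\le\big[c(1+\norm{\bu_2}_q^p)\norm\psi_*^2+2R_0\big]\d t+\d M,\\
\d\langle M\rangle&\le\big(\eps\norm\psi_*^2\norm{\nabla\psi}^2+c_\eps\norm\psi_*^4\big)\d t.
\end{aligned}
\end{equation}
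If $\bu_1=\bu_2=\bu$ and $\beta_1=\beta_2$, then $R_0\le0$. Lemma~\ref{lem:G} shows that $\psi=0$ up to the time $\tau_L:=\inf\{t:\int_0^t\norm\bu_q^p\ge L^p\}\wedge T$. Almost surely $\tau_L=T$ for large $L$, and uniqueness follows.

The same argument shows that the solutions with velocities $\bu\mathbf 1_{[0,\tau_L]}$, $L\in\mathbb N$, agree up to the smaller stopping time and can be patched together. It therefore suffices to prove existence for $\bu\in\mU_L$.

\subsection{Approximation}\label{ssec:approx}
For $\lambda\in(0,1)$, let $J_\lambda:=(\mathrm{Id}+\lambda\beta)^{-1}$, let $\beta_\lambda:=\beta\circ J_\lambda$ be the Yosida approximation, and let $\hb_\lambda(r):=\int_0^r\beta_\lambda$; see \cite[Ch.~2]{Barbu}. Then $\beta_\lambda\in C^1(\R)$ and
\[
\beta_\lambda'=\frac{\beta'(J_\lambda)}{1+\lambda\beta'(J_\lambda)}\in\Big[\frac12,\frac1\lambda\Big],\qquad\hb\circ J_\lambda\le\hb_\lambda\ \text{ on }\R,\qquad\hb_\lambda\le\hb,\ \ |\beta_\lambda|\le|\beta|\ \text{ on }I.
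\]
In particular \eqref{growthR}, or the growth condition in (S), holds for $\beta_\lambda$ uniformly in $\lambda$. As $\lambda\searrow0$, we have $\beta_\lambda\to\beta$ and $\beta_\lambda'\to\beta'$ locally uniformly on $I$, while $|\beta_\lambda(r_\lambda)|\to\infty$ if $r_\lambda\to r\notin I$. We also recall that
\begin{equation}\label{yos}
(\beta_\lambda(r)-\beta_\nu(s))(r-s)\ge-(\lambda+\nu)|\beta_\lambda(r)||\beta_\nu(s)|.
\end{equation}

Let $\bu_\lambda\in\mU_L$ be any family such that $\norm{\bu_\lambda}_q$ is bounded on $\Omega\times(0,T)$ for each $\lambda$, and $\norm{\bu_\lambda-\bu}_{p,q}\to0$ almost surely. An example is $\bu\mathbf 1_{\{\norm\bu_q\le1/\lambda\}}$. We replace $\beta$ by $\beta_\lambda$ and $\bu$ by $\bu_\lambda$ in the system.

The drift is then Lipschitz from $V_2$ to $V_2^*$. Since $(y\bu_\lambda,\nabla y)=0$, it is also strongly monotone up to a multiple of the identity on $H$. The variational theory \cite[Thm.~4.2.4]{LR} gives a solution $\varphi_\lambda\in L^2_\cP(\Omega;C^0([0,T];H)\cap L^2(0,T;V_2))$. This process solves the linear equation $\d y+\Delta^2y\,\d t=f\,\d t+B(\varphi_\lambda)\,\d W$, where $f$ and $B(\varphi_\lambda)$ are square integrable with values in $V_1^*$ and $\cL^2(K,V_1)$, respectively. The same theorem, with pivot space $V_1$, yields
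\[
\varphi_\lambda\in L^2_\cP(\Omega;C^0([0,T];V_1)\cap L^2(0,T;V_3)).
\]

\subsection{Uniform estimates}\label{ssec:est}
Here we write $\varphi$ for $\varphi_\lambda$ and set $\eta:=-\Delta\varphi+\beta_\lambda(\varphi)$, so that $\mu=\eta-C_\Psi\varphi$. It\^o's formula gives
\begin{equation}\label{L2}
\d\norm\varphi^2+2(\mu,-\Delta\varphi)\,\d t=\norm{B(\varphi)}^2\d t+2(\varphi,B(\varphi)\,\d W).
\end{equation}
We have $(\mu,-\Delta\varphi)\ge\norm{\Delta\varphi}^2-C_\Psi\norm{\nabla\varphi}^2\ge-c\norm\varphi^2$. Lemma~\ref{lem:G} with $X=1+\norm\varphi^2$ then bounds all moments of $\sup_t\norm\varphi$.

Next, fix $m$ and consider
\[
X:=k_0+\frac12\norm{\nabla\varphi}^2+\int_\OO\hb_\lambda(\varphi)\ \ge\ k_0+\frac14\norm\varphi_{V_1}^2,
\]
with a constant $k_0\ge1$ to be chosen. We apply It\^o's formula to the same functional of $\Pi_n\varphi$. We can let $n\to\infty$ because $\Pi_n\varphi\to\varphi$ in $L^2(0,T;V_3)$ and $\beta_\lambda'$ is bounded and continuous. The result is
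\[
\d X+\norm{\nabla\eta}^2\d t=\Big[C_\Psi(\nabla\varphi,\nabla\eta)+(\varphi\bu_\lambda,\nabla\eta)+\frac12\norm{\nabla B(\varphi)}^2+\frac12\mathcal T\Big]\d t+\d M,
\]
where $\mathcal T:=\sum_j\int_\OO\beta_\lambda'(\varphi)|B(\varphi)e_j|^2$ and $\d M=(\eta,B(\varphi)\,\d W)$. By \eqref{c3} and {\bf A3}, the first three terms in the bracket add up to at most $\frac12\norm{\nabla\eta}^2+c(1+\norm{\bu_\lambda}_q^p)X$. Note also that $\eta_\OO=(\beta_\lambda(\varphi))_\OO$ and $\norm{\beta_\lambda(\varphi)}\le\norm\eta$.

In case (R), \eqref{growthR} and H\"older's inequality give
\begin{equation}\label{etaR}
\mathcal T\le c\norm{\beta_\lambda'(\varphi)}_\gamma\le cX,\qquad\norm\eta\le c(\norm{\nabla\eta}+X).
\end{equation}

In case (S), the mean $\varphi_\OO=m_0:=(\varphi_0)_\OO\in I$ is conserved, and we use a classical device from \cite{KNP}. Choose $\delta_0>0$ with $m_0\pm\delta_0\in I$. Monotonicity between $r$ and $m_0\pm\delta_0$ gives $\delta_0|\beta_\lambda(r)|\le\beta_\lambda(r)(r-m_0)+c(1+|r|)$. Moreover $(\beta_\lambda(\varphi),\varphi-m_0)\le(\eta-\eta_\OO,\varphi-m_0)\le c\norm{\nabla\eta}\norm\varphi$. Therefore
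\begin{equation}\label{etaS}
\norm\eta\le c(1+\norm{\nabla\eta})(1+\norm\varphi).
\end{equation}
Since $\kappa<2$, it follows that
\[
\mathcal T\le c\norm{\beta_\lambda'(\varphi)}_{2/\kappa}\le c(1+\norm\eta^\kappa)\le\frac12\norm{\nabla\eta}^2+c(1+\norm\varphi)^{\frac{2\kappa}{2-\kappa}}.
\]
In this case $\d M=(\eta-\eta_\OO,B(\varphi)\,\d W)$.

In both cases, with $D:=\frac14\norm{\nabla\eta}^2$, we have reached
\[
\d X+D\,\d t\le\big[c(1+\norm{\bu_\lambda}_q^p)X+R\big]\d t+\d M,\qquad\d\langle M\rangle\le c_1(D+X^2)\,\d t,
\]
where $\sup_tR$ has bounded moments of all orders and $c_1$ does not depend on $k_0$. We choose $k_0\ge c_1/\eps_m$, so that $c_1D\le\eps_mXD$, and apply Lemma~\ref{lem:G}. Together with \eqref{etaR}, \eqref{etaS} and the first inequality in \eqref{c3}, this proves \eqref{bound} for the approximate solutions, with $\hb_\lambda$ in place of $\hb$. It also bounds $\beta_\lambda(\varphi_\lambda)$ in $L^m(\Omega;L^2(Q))$ for every $m$.

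\subsection{Passage to the limit}\label{ssec:lim}
Put $\Xi(\psi):=\sup_t\norm\psi_*^2+\int_0^T\norm{\nabla\psi}^2$. Since $\frac1p+\frac14+\frac\sigma2=1$, inequality \eqref{c1} and H\"older's inequality in time give
\begin{equation}\label{source}
\int_0^T|(\varphi_1(\bu_1-\bu_2),\nabla\mN\psi)|\,\d t\le c\norm{\bu_1-\bu_2}_{p,q}\,\sup_t\norm{\varphi_1}\;\Xi(\psi)^{1/2}.
\end{equation}
We use \eqref{stab} for $\psi=\varphi_\lambda-\varphi_\nu$. By \eqref{source}, \eqref{yos} and the uniform estimates, $\int_0^TR_0^+\to0$ in every $L^m(\Omega)$ as $\lambda,\nu\searrow0$. By Lemma~\ref{lem:G}, the same is true of $\Xi(\psi)$. In view of \eqref{interp} and the bound in $V_1$, there is a process $\varphi$ such that
\begin{equation}\label{strong}
\varphi_\lambda\to\varphi\quad\text{in }L^m_\cP(\Omega;C^0([0,T];H)\cap L^2(0,T;V_1))\qquad\forall\,m<\infty.
\end{equation}
The $L^2$ bound on $\beta_\lambda(\varphi_\lambda)$ and Fatou's lemma force $\varphi\in I$ almost everywhere. Hence $\beta_\lambda(\varphi_\lambda)\to\beta(\varphi)$ in measure, and so weakly in $L^2(\Omega\times Q)$. Also $\varphi_\lambda\bu_\lambda\to\varphi\bu$ in $L^1(\Omega\times Q)$. We can thus pass to the limit in \eqref{weak} for $\zeta=w_k$, and extend it to $\zeta\in V_2$ by density. Estimate \eqref{bound} follows by lower semicontinuity.

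\subsection{Continuous dependence}
For two solutions with velocities in $\mU_L$, combine \eqref{stab}, \eqref{source} and Lemma~\ref{lem:G} with exponent $m/2$. This gives
\[
\norm{\Xi(\psi)^{1/2}}_{L^m(\Omega)}^2\le c\,\big\|\norm{\bu_1-\bu_2}_{p,q}\sup_t\norm{\varphi_1}\big\|_{L^m(\Omega)}\norm{\Xi(\psi)^{1/2}}_{L^m(\Omega)}.
\]
The last factor is finite by \eqref{bound}, and \eqref{cont} follows. Theorem~\ref{thm1} is proved.

\section{Existence of optimal controls}\label{sec:ex}

\subsection{Generic targets}
We prove Theorem~\ref{thm2}. Let $j(\bu)$ be the value of $\widetilde J(\bu)$ when $\varphi_Q=0$, and define
\[
\Phi(y):=\sup_{\bu\in\mU_{ad}}\big[\alpha_1(S(\bu),y)_{\mathcal H}-j(\bu)\big],\qquad y\in\mathcal H.
\]
For the target $\varphi_Q=y$, minimising $\widetilde J$ amounts to maximising the bracket. The function $\Phi$ is convex, and it is Lipschitz by \eqref{bound}. By Asplund's theorem \cite{Asp}, a continuous convex function on a Hilbert space is Fr\'echet differentiable on a dense $G_\delta$ set. Let $\varphi_Q=y$ be a point of that set.

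Take a minimising sequence $(\bu_n)$ and put $\varphi_n:=S(\bu_n)$. There are numbers $\eps_n\to0$ with $\Phi(y+f)-\Phi(y)\ge\alpha_1(\varphi_n,f)_{\mathcal H}-\eps_n$ for all $f\in\mathcal H$. Taking the supremum over $\norm f_{\mathcal H}=r$, we find
\[
\limsup_n\norm{\alpha_1\varphi_n-D\Phi(y)}_{\mathcal H}\le o(r)/r\qquad\text{as }r\searrow0.
\]
Hence $\varphi_n\to D\Phi(y)/\alpha_1$ strongly in $\mathcal H$.

Along a subsequence, $\bu_n\wto\bu\in\mU_{ad}$ in $\mathcal H^d$. Put $\psi_n:=\varphi_n-S(\bu)$. Both $\varphi_n$ and $\nabla\mN\psi_n$ converge in $L^2(\Omega\times Q)$ and are bounded in $L^6(\Omega\times Q)$. Their product therefore converges strongly in $L^2(\Omega\times Q)$.

We use \eqref{stab} with $\bu_1=\bu_n$ and $\bu_2=\bu$, multiplied by $e^{-\Lambda}$, where $\Lambda(t):=c\int_0^t(1+\norm\bu_q^p)$. This weight is bounded and independent of $n$. We get
\[
\E\Big[e^{-\Lambda(T)}\norm{\psi_n(T)}_*^2+\int_0^Te^{-\Lambda}\norm{\nabla\psi_n}^2\d t\Big]\le2\E\int_Qe^{-\Lambda}(\bu_n-\bu)\cdot\varphi_n\nabla\mN\psi_n\longrightarrow0.
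\]
So $\varphi_n\to S(\bu)$ in $\mathcal H$. By \eqref{interp} and \eqref{bound}, also $\psi_n(T)\to0$ in $L^2(\Omega;H)$. Consequently $\widetilde J(\bu)\le\liminf\widetilde J(\bu_n)$, and $\bu$ is optimal. Constant minimising sequences show that every optimal control has the state $D\Phi(y)/\alpha_1$.

For fixed $\varphi$, equation \eqref{weak} is affine in $\bu$. The midpoint of two optimal controls therefore has the same state, and if $\alpha_3>0$ they coincide by strict convexity. In that case $\norm{\bu_n}_{\mathcal H^d}\to\norm\bu_{\mathcal H^d}$ in the argument above, since the other two terms of the cost converge. Hence every minimising sequence converges strongly.

\subsection{A problem without optimal controls}
We prove Theorem~\ref{thm3}. The idea is as follows. Rigid rotations move the state within the first Neumann eigenspace, where its direction is described by a complex coordinate $z$. The noise writes $z^2$ into $\norm\varphi$, a quantity that stirring cannot increase. The targets then force $z^2$ to follow a random path that has no adapted continuous square root.

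\medskip\noindent\emph{Step 1: the equation.}
On the ball, $\ell_1=\ell_2=\ell_3<\ell_4$, and we may take $w_i(x)=F(|x|)x_i$ for $i=1,2,3$; see \cite{Wei}. For $\ba\in\R^3$, let $w[\ba]:=F(|x|)\,\ba\cdot x$, so that $\norm{w[\ba]}=|\ba|$. For $\ba\ne0$, let $z(\ba):=(a_1+ia_2)/|\ba|$. We choose
\[
\varphi_0:=w_3,\qquad\Psi(r):=c_0-\frac{\ell_1}2r^2+\big((|r|-r_0)^+\big)^4,\qquad r_0:=2\max_{|\ba|=1}\norm{w[\ba]}_\infty,
\]
with $c_0$ so large that $\Psi\ge0$. For $\zeta\in\mathbb C$, define
\[
\bk(\zeta):=(|\zeta|^2,\operatorname{Re}\zeta,\operatorname{Im}\zeta,1),\qquad\bl(\zeta):=(1,-2\operatorname{Re}\zeta,-2\operatorname{Im}\zeta,|\zeta|^2),
\]
so that $\bl(\zeta)\cdot\bk(\zeta')=|\zeta-\zeta'|^2$.

Put $\gamma_0:=\ell_4(\ell_4-\ell_1)$. Let $g\in C^\infty(\R)$ be positive on $(\frac12,2)$ and zero elsewhere, with $12\sup g^2\le\gamma_0$. For $y\in H$ and $\ba:=((y,w_i))_{i=1}^3$, set
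\[
B(y)e_j:=-g(|\ba|)\,\bk_j(z(\ba)^2)\,w[\ba/|\ba|]\quad(j\le4),\qquad B(y)e_j:=0\quad(j>4).
\]
This is a smooth compactly supported function of $\ba$, with values of zero mean. The stated assumptions on $\Psi$, $\varphi_0$ and $B$ are therefore satisfied. We write $\bW:=(W^1,\dots,W^4)$ for the first four components of $W$.

\medskip\noindent\emph{Step 2: the targets.}
Let $t_k:=2^{-k}T$. For $k\ge1$, let $\epsilon_k:=1$ if $W^1(t_{k+1})>W^1(t_{k+2})$, and $\epsilon_k:=0$ otherwise. With a small $\eps_0>0$ and $\varrho(t):=\eps_0t(t_1-t)^+$, define
\[
\zeta(t):=\varrho(t)^2\exp\Big(2\pi i\,\epsilon_k\frac{t-t_{k+1}}{t_{k+1}}\Big),\qquad t\in[t_{k+1},t_k],\ k\ge1,
\]
and $\zeta(t):=0$ for $t=0$ and for $t\ge t_1$. This process is continuous and adapted. Let $\rho^*$ and $\Gamma$ solve
\[
\d\rho^*=-g(\rho^*)\,\bk(\zeta)\cdot\d\bW,\qquad\d\Gamma=\Gamma\,\bl(\zeta)\cdot\d\bW,\qquad\rho^*(0)=\Gamma(0)=1.
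\]
By pathwise uniqueness, $\rho^*$ stays in $(\frac12,2)$. The martingale $\Gamma$ is positive and has moments of all orders. Set
\[
f:=-\rho^*\ \text{ on }[0,t_1),\qquad f:=\frac1{T-t_1}\Big(\Gamma(t_1)+\int_0^{t_1}\rho^*\d s\Big)\ \text{ on }[t_1,T],
\]
and $Y(t):=\Gamma(t\wedge t_1)-\int_0^tf\,\d s$. Then $Y\ge0$, $Y(T)=0$ and $\rho^*+f\ge0$. The targets are
\[
\varphi_Q:=(\rho^*+f)\varphi_0,\qquad\varphi_T:=\rho^*(T)\varphi_0.
\]
We shall see that the infimum of $\widetilde J$ is $J^*:=\frac{\alpha_1}2\E\int_0^Tf^2$.

\medskip\noindent\emph{Step 3: a lower bound.}
Let $\bu\in\mU_{ad}$. The state $\varphi=S(\bu)$ has zero mean. Write $\varphi=w[\ba]+\varphi^\perp$ with $\varphi^\perp$ orthogonal to $w_1,w_2,w_3$, and put $z:=z(\ba)$ and $\rho:=\norm\varphi$. Identity \eqref{L2} holds for $\varphi$: it follows again by using $\Pi_n$, since $\varphi\bu\in L^1(0,T;H^d)$. As $\Psi''\ge-\ell_1$,
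\[
\mathcal D:=(\mu,-\Delta\varphi)\ge\norm{\Delta\varphi}^2-\ell_1\norm{\nabla\varphi}^2\ge\gamma_0\norm{\varphi^\perp}^2.
\]
Let $b:=g(|\ba|)|\bk(z^2)|$. Then $b^2\le3\sup g^2$, and $b=0$ unless $\rho>\frac12$. By It\^o's formula, the drift of $\rho_\eps:=(\eps+\rho^2)^{1/2}$ equals
\[
\frac1{\rho_\eps}\Big(-\mathcal D+\frac{b^2}2\,\frac{\eps+\norm{\varphi^\perp}^2}{\rho_\eps^2}\Big)\le-\frac{\gamma_0}2\frac{\norm{\varphi^\perp}^2}{\rho_\eps}+c\eps.
\]
Letting $\eps\searrow0$, we obtain a continuous adapted process $A$ with $A(0)=0$ such that
\begin{equation}\label{rho}
\d\rho=-\d A-\frac{g(|\ba|)|\ba|}\rho\,\bk(z^2)\cdot\d\bW,\qquad\d A\ge\frac{\gamma_0}2\frac{\norm{\varphi^\perp}^2}\rho\,\d t,
\end{equation}
with the convention $0/0=0$. All the processes involved have moments of all orders.

The product $Y(\rho-\rho^*)$ vanishes at times $0$ and $T$, and $\bl(\zeta)\cdot\bk(\zeta)=0$. The product rule therefore gives
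\[
-\E\int_0^Tf(\rho-\rho^*)\,\d t=\E\int_0^TY\,\d A+\E\int_0^{t_1}\Gamma\,\frac{g(|\ba|)|\ba|}\rho\,|z^2-\zeta|^2\,\d t\ge0.
\]
Now use $\norm{\varphi-\varphi_Q}\ge|\rho-\rho^*-f|$ and $\norm{\varphi(T)-\varphi_T}\ge|\rho(T)-\rho^*(T)|$. Expanding the first square, we deduce
\begin{equation}\label{lower}
\widetilde J(\bu)\ge J^*+\frac{\alpha_1}2\E\int_0^T|\rho-\rho^*|^2\d t+\frac{\alpha_2}2\E|\rho(T)-\rho^*(T)|^2.
\end{equation}

\medskip\noindent\emph{Step 4: a minimising sequence.}
For $n\ge2$, define a continuous path $z_n$ as follows. It vanishes on $[0,t_{n+1}]$, is affine on $[t_{n+1},t_n]$ with $z_n(t_n)=\varrho(t_n)$, and on $[t_n,T]$ it is the continuous square root of $\zeta$ starting from that value. It is adapted, and $|z_n|+|z_n'|\le c\eps_0$ uniformly in $n$. For small $\eps_0$, set
\[
\boldsymbol\nu_n:=\big(\operatorname{Re}z_n,\operatorname{Im}z_n,(1-|z_n|^2)^{1/2}\big),\qquad\bu_n(t,x):=(\boldsymbol\nu_n\times\boldsymbol\nu_n')\times x.
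\]
These velocities are rigid rotations with $|\bu_n|\le c\eps_0$. They belong to $\mU_{ad}$ once $\eps_0$ is fixed small enough. Since $\boldsymbol\nu_n\times(\boldsymbol\nu_n\times\boldsymbol\nu_n')=-\boldsymbol\nu_n'$, we have $(\partial_t+\bu_n\cdot\nabla)w[\boldsymbol\nu_n]=0$.

Let $\rho_n$ solve $\d\rho_n=-g(\rho_n)\bk(z_n^2)\cdot\d\bW$ with $\rho_n(0)=1$. Then $\rho_n\in(\frac12,2)$. The function $\rho_nw[\boldsymbol\nu_n]$ takes values in $[-r_0,r_0]$, so its chemical potential vanishes. Hence $S(\bu_n)=\rho_nw[\boldsymbol\nu_n]$.

Since $z_n^2=\zeta$ on $[t_n,T]$, Gronwall's lemma gives $\E\sup_t|\rho_n-\rho^*|^2\le ct_n$. On $[0,t_1)$ we have $\varphi_Q=0$, and on $[t_1,T]$ we have $w[\boldsymbol\nu_n]=\varphi_0$. Thus $\norm{S(\bu_n)-\varphi_Q}=|\rho_n-\rho^*-f|$ at all times, and $\norm{S(\bu_n)(T)-\varphi_T}=|\rho_n(T)-\rho^*(T)|$. It follows that $\widetilde J(\bu_n)\to J^*$.

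\medskip\noindent\emph{Step 5: the infimum is not attained.}
Suppose that $\widetilde J(\bu)=J^*$. By \eqref{lower} and continuity, $\rho(T)=\rho^*(T)$. Taking expectations in \eqref{rho} gives $A=0$, and hence $\varphi^\perp=0$. The martingales $\rho$ and $\rho^*$ have the same final value, so they coincide. In particular $|\ba|=\rho^*\in(\frac12,2)$. Comparing their integrands, we get $\bk(z^2)=\bk(\zeta)$. So $z$ is a continuous adapted process with $z^2=\zeta$.

The rest is Tsirelson's argument. For $k\ge2$, put $\xi_k:=z(t_k)/\varrho(t_k)\in\{\pm1\}$ and $s_k:=(-1)^{\epsilon_k}$. Continuity of $z$ gives $\xi_k=s_k\xi_{k+1}$. In particular, $\xi_k$ is $\cF_{t_{k+1}}$-measurable. Let $\mathscr G_n:=\sigma(W(t)-W(t_n):t\ge t_n)$. For $n\ge4$,
\[
\xi_2=(s_2\cdots s_{n-2})\,s_{n-1}\,\xi_n.
\]
The first factor is $\mathscr G_n$-measurable and the last is $\cF_{t_{n+1}}$-measurable. The factor $s_{n-1}$ is centred and independent of $\mathscr G_n\vee\cF_{t_{n+1}}$. Hence $\E[\xi_2|\mathscr G_n]=0$. The $\sigma$-algebras $\mathscr G_n$ increase and generate $\cF_T$ up to null sets, so $\xi_2=0$. This contradiction proves Theorem~\ref{thm3}.

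\section{Adjoint system}\label{sec:ad}
In this section we prove Theorem~\ref{thm4}. No linearised equation is needed, because we put the difference quotients of the approximate states directly in duality with finite-dimensional backward equations.

\subsection{Approximation}
Fix $\bu,\bv\in\mU_{ad}$, and put $\varphi:=S(\bu)$, $\bh:=\bv-\bu$ and $\chi_\lambda:=\mathbf 1_{\{\norm\bu_q+\norm\bv_q\le1/\lambda\}}$. For $\delta\in(0,1)$, let $\varphi^0_\delta$ and $\varphi^1_\delta$ be the approximate states of Subsection~\ref{ssec:approx} with nonlinearity $\beta_\lambda$ and velocities $\chi_\lambda\bu$ and $\chi_\lambda(\bu+\delta\bh)$.

By \eqref{strong}, we can choose $\lambda=\lambda(\delta)\le\delta$ so that their distances from $\varphi$ and $S(\bu+\delta\bh)$, respectively, are at most $\delta^2$ in $L^4(\Omega;C^0([0,T];H)\cap L^2(0,T;V_1))$. By \eqref{cont}, \eqref{bound} and \eqref{interp}, both converge to $\varphi$ in this space as $\delta\searrow0$. With $\varphi_\delta^s:=(1-s)\varphi_\delta^0+s\varphi_\delta^1$, set
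\begin{gather*}
\theta_\delta:=\frac{\varphi^1_\delta-\varphi^0_\delta}\delta,\qquad a_\delta:=\int_0^1\beta_\lambda'(\varphi_\delta^s)\,\d s,\qquad G_\delta:=\int_0^1DB(\varphi_\delta^s)\,\d s,\\
g_\delta:=\alpha_1(\varphi_\delta^{1/2}-\varphi_Q),\qquad\xi_\delta:=\alpha_2(\varphi_\delta^{1/2}(T)-\varphi_T),\\
\mathfrak a_\delta(\zeta,P):=\int_\OO\big(\nabla\zeta\cdot\nabla\tP+(a_\delta-C_\Psi)\zeta\tP-\zeta\,\chi_\lambda\bu\cdot\nabla P\big).
\end{gather*}
Then $\theta_\delta$ has zero mean, $\theta_\delta(0)=0$, and for every $k$
\begin{equation}\label{theta}
\d(\theta_\delta,w_k)+\mathfrak a_\delta(\theta_\delta,w_k)\,\d t=(\varphi_\delta^1\chi_\lambda\bh,\nabla w_k)\,\d t+(w_k,G_\delta\theta_\delta\,\d W).
\end{equation}

Let $H_n$ be the span of $w_1,\dots,w_n$. We look for $P$ with values in $H_n$ and $Z$ with values in $\cL^2(K,H_n)$ such that, for all $\zeta\in H_n$,
\begin{equation}\label{BSDE}
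-\d(P,\zeta)+\mathfrak a_\delta(\zeta,P)\,\d t=\big[(g_\delta,\zeta)+(Z,G_\delta\zeta)\big]\d t-(\zeta,Z\,\d W),\qquad(P(T),\zeta)=(\xi_\delta,\zeta).
\end{equation}
This is a linear backward equation in finite dimension, with bounded coefficients and square-integrable data. By {\bf C} and \cite{HP}, it has a unique adapted solution, with $P$ continuous and $\E[\sup_t\norm P^2+\int_0^T\norm Z^2]<\infty$.

\subsection{Uniform estimates}
It\^o's formula for $\norm{\nabla P}^2$ gives
\[
-\d\norm{\nabla P}^2+\big[2\mathfrak a_\delta(\tP,P)+\norm{\nabla Z}^2\big]\d t=2\big[(g_\delta,\tP)+(Z,G_\delta\tP)\big]\d t-2(\nabla P,\nabla Z\,\d W).
\]
Here $P=\mN\tP$ and $\norm{\tP}_*=\norm{\nabla P}$, so the convective term is controlled by \eqref{c2}. Since $Z$ has zero mean, $2(Z,G_\delta\tP)\le\frac12\norm{\nabla Z}^2+c\norm{\tP}^2$. The terms $\norm{\tP}^2$ are controlled by \eqref{interp}. With the bounded adapted weight $\Lambda(t):=c\int_0^t(1+\norm\bu_q^p)$, we obtain
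\begin{align}
\nonumber
&e^{\Lambda(t)}\norm{\nabla P(t)}^2+\int_t^Te^\Lambda\Big(\norm{\nabla\tP}^2+\frac12\norm{\nabla Z}^2+2\int_\OO a_\delta|\tP|^2\Big)\d s\\
\label{adest}
&\qquad\le e^{\Lambda(T)}\norm{\nabla\xi_\delta}^2+\int_t^Te^\Lambda\norm{g_\delta}^2\d s-2\int_t^Te^\Lambda(\nabla P,\nabla Z\,\d W).
\end{align}
Taking expectations at $t=0$ bounds the integral terms. Taking then the supremum in $t$ and using the Burkholder--Davis--Gundy inequality bounds $\E\sup_t\norm{\nabla P}^2$. The data $\xi_\delta$ and $g_\delta$ are bounded in $L^2(\Omega;V_1)$ and $\mathcal H$, by {\bf C} and Subsection~\ref{ssec:est}. Hence
\begin{equation}\label{Rstar}
\cE_{a_\delta}(P,Z)\le R_*,\qquad\text{with $R_*$ independent of $n$, $\delta$ and $\bv$.}
\end{equation}
In particular, $(P,Z)$ is bounded in $\mathcal Y$.

\subsection{Duality}
Apply the product rule to $(\Pi_n\theta_\delta,P)$, using \eqref{theta} and \eqref{BSDE}. The stochastic integrals are martingales, because $\theta_\delta$ has moments of all orders. With $r_n:=\theta_\delta-\Pi_n\theta_\delta$, we get
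\[
\E(\xi_\delta,\Pi_n\theta_\delta(T))+\E\int_Qg_\delta\,\Pi_n\theta_\delta=\E\int_Q\varphi_\delta^1\chi_\lambda\bh\cdot\nabla P+\E\int_0^T\big[(Z,G_\delta r_n)-\mathfrak a_\delta(r_n,P)\big]\d t.
\]
Fix $\delta$ and let $n\to\infty$. Then $r_n\to0$ in $L^2(\Omega\times(0,T);V_1)$, so the last term tends to zero by \eqref{Rstar}. The left-hand side tends to $[J(\varphi_\delta^1,0)-J(\varphi_\delta^0,0)]/\delta$, since $J$ is quadratic.

We choose $n=n(\delta)\ge1/\delta$ so that both errors are at most $\delta$, and call the corresponding solution $(P_\delta,Z_\delta)$. Recalling the choice of $\lambda(\delta)$, we arrive at
\begin{equation}\label{dual}
\frac{\widetilde J(\bu+\delta\bh)-\widetilde J(\bu)}\delta=\E\int_Q\big(\chi_\lambda\varphi_\delta^1\nabla P_\delta+\alpha_3\bu\big)\cdot\bh+O(\delta).
\end{equation}

\subsection{Passage to the limit}\label{ssec:adlim}
Every sequence $\delta\searrow0$ has a subsequence along which $(P_\delta,Z_\delta)\wto(P,Z)$ in $\mathcal Y$. We show that the limit is an adjoint state.

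Since $\varphi\in I$ almost everywhere, $a_\delta\to a:=\beta'(\varphi)$ in measure. In case (R), convexity of $\hb_\lambda$ and the inequality $\hb_\lambda(r)\le r\beta_\lambda(r)$ give
\[
a_\delta\le c\big(1+\varphi^0_\delta\beta_\lambda(\varphi^0_\delta)+\varphi^1_\delta\beta_\lambda(\varphi^1_\delta)\big),
\]
which is bounded in $L^{3/2}(\Omega\times Q)$. In case (S), monotonicity of $\beta_\lambda$ gives
\[
a_\delta\le c\big(1+|\beta_\lambda(\varphi^0_\delta)|^\kappa+|\beta_\lambda(\varphi^1_\delta)|^\kappa\big),
\]
which is bounded in $L^{2/\kappa}(\Omega\times Q)$. By Vitali's theorem, in both cases $\sqrt{a_\delta}\to\sqrt a$ in $L^2(\Omega\times Q)$.

It follows that $\sqrt{a_\delta}\,\tP_\delta\wto\sqrt a\,\tP$ in $L^1$, and by \eqref{Rstar} also in $L^2$. Consequently
\[
a_\delta\tP_\delta\wto a\tP\quad\text{in }L^1(\Omega\times Q),\qquad\cE_a(P,Z)\le R_*.
\]
For the inequality we also used that the other terms of $\cE_a$ are convex and lower semicontinuous on $\mathcal Y$.

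The remaining coefficients converge strongly in $L^2$. Indeed $\chi_\lambda\bu\to\bu$, the data $g_\delta$ and $\xi_\delta$ converge to those of \eqref{adj}, and $G_\delta w_k\to DB(\varphi)w_k$ by {\bf C} and dominated convergence. The stochastic integral is a bounded linear function of $Z$. So every term in the integrated form of \eqref{BSDE} with $\zeta=w_k$ converges weakly in $L^1(\Omega\times(0,T))$. This gives \eqref{adj} for $\zeta=w_k$, and then for all $\zeta\in V_{2,0}$ by density.

Let $\mathcal A$ be the set of adjoint states with $\cE_a\le R_*$. It depends on $\bu$ but not on $\bv$, and we have just shown that it is not empty. It is convex and bounded in $\mathcal Y$. The same limit argument, with fixed coefficients, shows that it is weakly closed. Hence it is weakly compact. Define
\[
\Theta(P,\bv):=\E\int_Q(\varphi\nabla P+\alpha_3\bu)\cdot(\bv-\bu).
\]
We have $\chi_\lambda\varphi_\delta^1\bh\to\varphi\bh$ in $L^2(\Omega\times(0,T);L^1(\OO)^d)$, and $V_3\hookrightarrow W^{1,\infty}(\OO)$. So $\Theta(\cdot,\bv)$ is weakly continuous on $\mathcal Y$, and we can pass to the limit in \eqref{dual}. We have proved the following lemma.

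\begin{lem}\label{lem:dq}
For every $\bv\in\mU_{ad}$, each sequence $\delta\searrow0$ has a subsequence along which the quotient $[\widetilde J(\bu+\delta(\bv-\bu))-\widetilde J(\bu)]/\delta$ converges to $\Theta(P,\bv)$ for some $(P,Z)\in\mathcal A$.
\end{lem}

\subsection{Uniqueness}
Assume \eqref{uniqcond}, and let $(P,Z)$ be the difference of two adjoint states. By \eqref{adj}, $\Pi_nP$ has a version that is a finite-dimensional It\^o process vanishing at $T$. We apply It\^o's formula to $e^\Lambda\norm{\nabla\Pi_nP}^2$ on $[t,T]$ and let $n\to\infty$.

Almost surely, $\Pi_n\tP\to\tP$ in $L^2(0,T;L^6(\OO))$. Therefore \eqref{uniqcond} allows us to pass to the limit in $\int_\OO\Psi''(\varphi)\tP\,\Pi_n\tP$. By \eqref{c1} and \eqref{interp}, the convective term is dominated by the integrable function $c(\norm{\nabla\tP}^2+\norm\bu_q^p\norm{\nabla P}^2)$. The other terms converge directly, the stochastic integral in probability.

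We thus obtain \eqref{adest} for almost every $t$, with $\beta'(\varphi)$ in place of $a_\delta$ and with zero data. The stochastic integral is a martingale, since $\cE_a(P,Z)<\infty$. Taking expectations gives $P=0$ and $Z=0$. Formula \eqref{deriv} now follows from Lemma~\ref{lem:dq}.

It remains to check the sufficient conditions for \eqref{uniqcond}. If $\gamma\ge3/2$, use \eqref{growthR} and \eqref{bound}. If $|\Psi''(r)|\le C(1+r^4)$, use $V_1\hookrightarrow L^6(\OO)$. Finally, \eqref{growthR} always implies $\beta'(r)\le ce^{c|r|}$, and for $d=2$ Trudinger's inequality bounds $\int_\OO e^{c|y|}$ on bounded subsets of $V_1$, for every $c$. Theorem~\ref{thm4} is proved.

\section{Necessary conditions for optimality}\label{sec:nec}
We finally prove Theorem~\ref{thm5}. Let $\bu$ be an optimal control. Since $\mU_{ad}$ is convex, the difference quotients in Lemma~\ref{lem:dq} are nonnegative. Hence
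\[
\max_{(P,Z)\in\mathcal A}\Theta(P,\bv)\ge0\qquad\forall\,\bv\in\mU_{ad}.
\]
At this stage the adjoint state may still depend on $\bv$. We use Fan's minimax theorem \cite{Fan} in the following form. If a real function on the product of a compact convex set and a convex set is affine in each variable and continuous in the first, then the maximum over the first set commutes with the infimum over the second. By Subsection~\ref{ssec:adlim}, this applies to $\Theta$ on $\mathcal A\times\mU_{ad}$, with the weak topology on $\mathcal A$. Therefore
\[
\max_{(P,Z)\in\mathcal A}\ \inf_{\bv\in\mU_{ad}}\Theta(P,\bv)=\inf_{\bv\in\mU_{ad}}\ \max_{(P,Z)\in\mathcal A}\Theta(P,\bv)\ge0.
\]
Any maximiser on the left is an adjoint state satisfying \eqref{NC}, and the proof is complete.

\end{document}
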